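# Sharp asymptotics for additive energies on discrete cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Dios Pont, Greenfeld, Ivanisvili and Madrid studied the best dimension-free exponent $t$ in $E(A)\le |A|^t$ for $A\subset\{0,1\}^d$, where $E$ is a higher energy or a $k$-additive energy. We treat the cubes $\{0,\dots,n-1\}^d$. For both energies, and for the Gowers energy, we prove that
$$t=r-\frac{\kappa}{\log n-\frac12\log\log\log n+\frac12\log\frac{\pi e}{4}+o(1)}\qquad(n\to\infty),$$
with explicit $r$ and $\kappa$. Previously only the leading term of the denominator was known, and only for the $k$-additive energy. We also find the asymptotics of the first two exponents as $k\to\infty$ for every fixed $n$.

## 1. Introduction

For $k\ge2$ and a finite set $A\subset\mathbb Z^d$, define
$$\begin{aligned}
E_k(A)&=\#\{(a_i)\in A^{2k}: a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}\},\\
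\widetilde E_k(A)&=\#\{(a_i)\in A^{2k}: a_1-a_2=a_3-a_4=\dots=a_{2k-1}-a_{2k}\},\\
P_k(A)&=\#\{(a,h_1,\dots,h_k): a+\textstyle\sum_i\omega_ih_i\in A\text{ for all }\omega\in\{0,1\}^k\}.
\end{aligned}$$
For $k=2$, all three equal the usual additive energy. Write $[n]=\{0,\dots,n-1\}$. If $E$ is one of these energies, let $t(E,n)$ be the least $t$ such that $E(A)\le|A|^t$ for all $d$ and all $A\subset[n]^d$.

The table gives the number $m$ of points in a configuration and the trivial exponent $r$, and it defines a constant $\kappa=\kappa(E)>0$.

| $E$ | $m$ | $r$ | $e^{2\kappa}$ |
|---|---|---|---|
| $E_k$ | $2k$ | $2k-1$ | $(2k-1)^{2k-1}/(2k)^{2k-2}$ |
| $\widetilde E_k$ | $2k$ | $k+1$ | $(k+1)^{k+1}/(4k^k)$ |
| $P_k$ | $2^k$ | $k+1$ | $(k+1)^{k+1}/4^k$ |

### Previous results

Kane and Tao [KT] proved $t(E_2,2)=\log_26$. The main theorems of de Dios Pont, Greenfeld, Ivanisvili and Madrid [DGIM] are
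$$t(\widetilde E_k,2)=\log_2(2^k+2),\qquad t(E_k,2)=\log_2\binom{2k}{k},\tag{1}$$
the second for $k\le10$. Kovač [K] removed that restriction. Versions with real exponents appear in [BIMP, CKS]. Beker, Crmarić and Kovač [BCK] proved $t(P_k,2)=\log_2(2k+2)$. So the binary exponents are settled.

On larger cubes the full cube need not be extremal [DGIM]. The best known results are as follows.

* Shao and Sun [SS] proved
$$t(E_k,n)=r-(1+o(1))\frac{\kappa}{\log n}.\tag{2}$$
For $k=2$ this was conjectured by Shao [S], who proved the lower bound. Long [L] gave explicit sets attaining that bound.
* For the Gowers energy, [BCK, Theorem 3] gives
$$r-(1+o(1))\frac\kappa{\log n}\le t(P_k,n)\le r-\frac c{\log n}$$
with a small absolute $c>0$. Its authors suggest that the lower bound may be optimal. They also determine the asymptotics of $t(P_k,n)$ as $k\to\infty$.
* For $\widetilde E_k$ with $k\ge3$ and $n\ge3$, I know of no previous asymptotic formula.

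### New results

**Theorem 1.** *Fix $k\ge2$ and let $E$ be $E_k$, $\widetilde E_k$ or $P_k$. As $n\to\infty$,*
$$t(E,n)=r-\frac{\kappa}{\displaystyle\log n-\frac12\log\log\log n+\frac12\log\frac{\pi e}{4}-\frac{\log\log\log n}{4\log\log n}+O_k\Big(\frac1{\log\log n}\Big)}.$$
*The upper bound remains true, uniformly, when $[n]$ is replaced by any set of $n$ integers.*

For $E_k$, formula (2) determines the denominator up to $o(\log n)$, whereas Theorem 1 determines it up to an error tending to zero. This is new even for $k=2$. In particular, for all large $n$,
$$t(E_2,n)<3-\log_n\frac{3\sqrt3}4.$$
For $\widetilde E_k$ and $P_k$ with $k\ge3$, the first-order asymptotic is new as well, and it confirms the suggestion in [BCK]. The four main terms of the denominator depend neither on $k$ nor on the energy.

The second theorem extends (1) to every side length, asymptotically in $k$.

**Theorem 2.** *Fix $n\ge2$. Let $H_n$ be the Shannon entropy, in nats, of the probability vector $\big(\frac2{n+1}\sin^2\frac{\pi j}{n+1}\big)_{j=1}^n$. As $k\to\infty$,*
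$$t(\widetilde E_k,n)=k+\Big(\frac2{H_n}+o(1)\Big)\cos^k\frac{\pi}{n+1},$$
$$t(E_k,n)=2k-\frac12\log_n\frac{\pi k(n^2-1)}3+O_n\Big(\frac1{\log k}\Big).$$

### Method

The lower bound in Theorem 1 uses Shao's truncated Gaussians [S], with an optimized truncation. The main work is the upper bound. The proof of (2) combines rearrangement, the Babenko–Beckner inequality and compactness. We use a discrete form of Barthe's transport proof of the Brascamp–Lieb inequality [B] instead. Each additive configuration gives a zonotope, and these zonotopes are disjoint. Adding their Gaussian measures yields the sharp Euclidean constant together with a remainder term. A Cheeger-type inequality for maximizers then converts the remainder into a sharp entropy bound.

Remainder terms in Barthe's continuous argument were used in [BFH]. Transport proofs of other discrete inequalities appear in [GRST].

**Notation.** In Sections 2–7, the constants $c,C>0$ and all implied constants depend only on $k$, unless indicated otherwise. They may change from line to line, and $n$ is large in terms of $k$. Functions on $\mathbb Z$ are nonnegative and finitely supported. We write $H$ for Shannon entropy, $\phi(y)=(2\pi)^{-1/2}e^{-y^2/2}$, and $\theta=r/m$.

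## 2. A common framework

### Linear algebra

Each energy comes from an $r$-dimensional subspace $V\subset\mathbb R^m$. For $E_k$ and $\widetilde E_k$, it is the solution space of the defining equations. For $P_k$, it is the space of affine functions on $\{0,1\}^k$. Let $\Lambda=V\cap\mathbb Z^m$, and let $\Pi$ be the orthogonal projection onto $V$.

Call $S\subset\{1,\dots,m\}$ a *basis* if the coordinate projection $V\to\mathbb R^S$ is bijective. Let $N$ be the number of bases. We use five facts.

**(F1)** The space $V$ contains $\mathbf 1=(1,\dots,1)$ and is invariant under a transitive group of coordinate permutations. Hence each index lies in exactly $\theta N$ bases, and $|\Pi e_i|^2=\theta$ for all $i$.

**(F2)** For $i\ne j$ there is a basis $S$, containing $i$ but not $j$, such that $S'=(S\setminus\{i\})\cup\{j\}$ is also a basis.

Indeed, $i$ and $j$ lie in a minimal dependent set $\Gamma$ of coordinates. For $E_k$ take all coordinates, for $\widetilde E_k$ take two of the $k$ pairs, and for $P_k$ take the vertices of a rectangle. Now extend $\Gamma\setminus\{j\}$ to a basis.

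**(F3)** If $T$ is the support of a nonzero vector of $V$, then $\theta|T|\ge1+1/k$. This holds because $|T|\ge2$ for $E_k$ and $\widetilde E_k$, and $|T|\ge2^{k-1}$ for $P_k$.

**(F4)** For $E_k$ and $\widetilde E_k$, the covolume of $\Lambda$ in $V$ is $\sqrt N$. For each basis $S$, the parallelepiped spanned by $(\Pi e_i)_{i\in S}$ has volume $1/\sqrt N$.

A basis for $E_k$ omits one coordinate, so $N=2k$. A basis for $\widetilde E_k$ consists of one whole pair and one coordinate from each other pair, so $N=k2^{k-1}$. In both cases every basis $S$ gives a bijection $\Lambda\to\mathbb Z^S$. The Cauchy–Binet formula therefore gives $\operatorname{covol}(\Lambda)^2=N$. It follows that $V\to\mathbb R^S$ has determinant $\pm1/\sqrt N$, and so does its adjoint $e_i\mapsto\Pi e_i$.

**(F5)** In all three cases, $e^\kappa=\theta^{r/2}\operatorname{covol}(\Lambda)$.

For $E_k$ and $\widetilde E_k$ this follows from (F4). For $P_k$, orthogonalize the lattice basis $1,\omega_1,\dots,\omega_k$ to $1,\omega_1-\frac12,\dots,\omega_k-\frac12$. This gives $\operatorname{covol}(\Lambda)^2=2^{k(k-1)}$.

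We will use the probability density
$$G(z)=(\theta/2\pi)^{r/2}e^{-\theta|z|^2/2}\qquad(z\in V).$$
By (F1), each coordinate $z_i$ is a standard normal variable under $G$.

### Reduction to one dimension

For $t>0$, a function $f$ on $\mathbb Z$, and a finite set $\Omega\subset\mathbb Z$, put
$$\Phi_t(f)=\sum_{x\in\Lambda}\prod_{i=1}^mf(x_i)^{t/m},\qquad M_\Omega(t)=\max_\mu\Phi_t(\mu).$$
The maximum is over probability measures on $\Omega$. The form $\Phi_t$ is homogeneous of degree $t$. When necessary, a superscript indicates the energy.

The following tensorization principle is due to [DGIM] for $E_k$ and to [BCK] for $P_k$.

**Lemma 3.** *The bound $E(A)\le|A|^t$ holds for all $d$ and all $A\subset\Omega^d$ if and only if $M_\Omega(t)\le1$.*

*Proof.* Let $E(A_1,\dots,A_m)$ count the configurations whose $i$th point lies in $A_i$. Then
$$E(A_1,\dots,A_m)\le\prod_iE(A_i)^{1/m}.\tag{3}$$
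For $E_k$, this follows from Plancherel and Hölder. For $P_k$, it is the Gowers–Cauchy–Schwarz inequality. For $\widetilde E_k$, Hölder in the common difference reduces (3) to the case $(A,B,\dots,A,B)$. That case counts pairs of tuples in $A^k\times B^k$ that are translates of each other, and Cauchy–Schwarz over translation classes applies.

Suppose $M_\Omega(t)\le1$. Write $A=\bigcup_jA_j\times\{j\}$. By (3) and induction on $d$,
$$E(A)=\sum_{x\in\Lambda}E(A_{x_1},\dots,A_{x_m})\le\sum_{x\in\Lambda}\prod_i|A_{x_i}|^{t/m}\le|A|^t.$$

Conversely, assume the bound for sets, and let $\mu$ be a probability measure on $\Omega$. The function $\mu^{\otimes d}$ takes at most $(d+1)^{|\Omega|}$ positive values $v$, on level sets $A_v$ with $v|A_v|\le1$. By (3),
$$\Phi_t(\mu)^d=\sum_{v_1,\dots,v_m}E(A_{v_1},\dots,A_{v_m})\prod_iv_i^{t/m}\le(d+1)^{m|\Omega|}.$$
Take $d$th roots and let $d\to\infty$. ∎

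Define $R>1$, $D$ and $\xi$ by
$$e^{R^2/2}=R\log n,\qquad D=\log\frac n{2R}+\frac12\log(2\pi e),\qquad \xi=\frac1{R^2\log n}.$$
Let $K$ be twice the largest of the three constants $\kappa$ for our fixed $k$.

**Proposition 4.** *Let $0<\varepsilon\le K/\log n$ and $t=r-\varepsilon$.*

*(a) We have $\log M_{[n]}(t)\ge\varepsilon D-\kappa-C\xi$.*

*(b) If $|\Omega|=n$ and $M_\Omega(t)>1$, then $\log M_\Omega(t)\le\varepsilon D-\kappa+C\xi$.*

*Proof of Theorem 1 from Proposition 4.* Put $\varepsilon_\pm=(\kappa\pm2C\xi)/D$. Both numbers lie in $(0,K/\log n]$. By Lemma 3 and Proposition 4, the exponent $r-\varepsilon_-$ is valid for every $\Omega$ of size $n$, while $r-\varepsilon_+$ fails for $[n]$. Moreover $\kappa/\varepsilon_\pm=D+O(R^{-2})$.

The definition of $R$ gives $R^2=2\log\log n+\log\log\log n+O(1)$. Hence
$$\log R=\frac12\log2+\frac12\log\log\log n+\frac{\log\log\log n}{4\log\log n}+O\Big(\frac1{\log\log n}\Big).$$
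Substituting this into $D$ gives the theorem. ∎

### Estimates at the trivial exponent

**Lemma 5.** *For any $f_1,\dots,f_m$,*
$$\sum_{x\in\Lambda}\prod_lf_l(x_l)^\theta\le\prod_l\|f_l\|_1^\theta.\tag{4}$$
*For a probability measure $\nu$ and $i\neq j$,*
$$\sum_{x\in\Lambda\cap(\operatorname{supp}\nu)^m}\Big(\frac{\nu(x_i)}{\nu(x_j)}\Big)^{1/N}\prod_l\nu(x_l)^\theta\le1.\tag{5}$$

*Proof.* Normalize so that $\|f_l\|_1=1$. For each basis $S$, the function $w_S(x)=\prod_{l\in S}f_l(x_l)$ has sum at most $1$ over $\Lambda$. By (F1), the summand in (4) is $\prod_Sw_S^{1/N}$, so AM–GM proves (4). For (5), take every $f_l=\nu$, and change the weights of the bases $S,S'$ in (F2) from $1/N,1/N$ to $2/N,0$. ∎

To handle $P_k$ we use the recursion employed in [ET, BCK]. For $k\ge3$, put $g_h(j)=(\nu(j)\nu(j+h))^{(k+1)/(2k)}$. Directly from the definitions,
$$\Phi^{P_k}_{k+1}(\nu)=\sum_{h\in\mathbb Z}\Phi_k^{P_{k-1}}(g_h),\qquad \Phi_{k+1}^{\widetilde E_k}(\nu)=\sum_{h\in\mathbb Z}\|g_h\|_1^k.\tag{6}$$

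We also need the inverse Young theorem of Charalambides and Christ [CC]; see also [S, Proposition 4.5].

> Let $p,q,s\in(1,\infty)$ satisfy $1/p+1/q=1+1/s$. For every $\eta>0$ there is $\delta>0$ such that, if $f,g$ are finitely supported on $\mathbb Z$, $\|f\|_p=\|g\|_q=1$ and $\|f\|_\infty^p\le1-\eta$, then $\|f*g\|_s\le1-\delta$.

**Lemma 6.** *For every $\eta>0$ there is $\delta=\delta(k,\eta)>0$ such that $\Phi_r(\nu)\le1-\delta$ for all probability measures $\nu$ with $\|\nu\|_\infty\le1-\eta$.*

*Proof.* Apply the quoted theorem with $f=\nu^\theta$, $p=1/\theta$ and $q=2k/(k+1)$. For $\widetilde E_k$, we have $\Phi_r(\nu)=\|f*f(-\,\cdot)\|_k^k$. For $E_k$, we have $\Phi_r(\nu)=\|f*g\|_2^2$ with $g=f^{*(k-1)}$, and Young's inequality gives $\|g\|_q\le1$. Finally, (4) and (6) give $\Phi_{k+1}^{P_k}(\nu)\le\Phi_{k+1}^{\widetilde E_k}(\nu)$. ∎

## 3. The lower bound

We prove Proposition 4(a). Let $\delta=2R/n$ and
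$$f(j)=\delta\,\phi\big(\delta(j-\tfrac{n-1}2)\big)\,1_{[n]}(j).$$
Testing $M_{[n]}(t)$ on the probability measure proportional to $f^{r/t}$ gives
$$\log M_{[n]}(t)\ge\log\Phi_r(f)-t\log\sum_jf(j)^{r/t}.\tag{7}$$

Let $\Lambda'=\delta(\Lambda-\frac{n-1}2\mathbf 1)\subset V$. By (F5),
$$\Phi_r(f)=e^{-\kappa}\,\delta^r\operatorname{covol}(\Lambda)\sum_{z\in\Lambda'\cap[-R,R]^m}G(z).$$
The fundamental cells attached to these points have diameter $O(\delta)$ and cover $V\cap[-R+C\delta,R-C\delta]^m$. On each cell, $G$ varies by a factor $1+O(R\delta)$. Since every coordinate is standard normal under $G$,
$$\Phi_r(f)\ge e^{-\kappa}\big(1-O(R\delta)-O(e^{-R^2/2}/R)\big)=e^{-\kappa}(1-O(\xi)).$$

Similarly,
$$\sum_jf(j)^{r/t}\le(1+O(R\delta))\,\delta^{\varepsilon/t}\int_{\mathbb R}\phi^{1+\varepsilon/t}.$$
The integral equals $(2\pi)^{-\varepsilon/(2t)}(1+\varepsilon/t)^{-1/2}$. Therefore
$$t\log\sum_jf(j)^{r/t}\le-\varepsilon D+O(\varepsilon^2+R\delta)=-\varepsilon D+O(\xi).$$
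Inserting both estimates into (7) proves (a). ∎

## 4. A discrete transport inequality

Let $\nu$ be a finitely supported probability measure on $\mathbb Z$. Partition $\mathbb R$, up to endpoints, into open intervals $I_j$ indexed by $j\in\operatorname{supp}\nu$. Arrange them in increasing order of $j$, with
$$\int_{I_j}\phi=\nu(j).$$
Let $\ell_j$ be the length of $I_j$ when it is bounded. For the unbounded intervals, of which there are at most two, set $\ell_j=1$. For $x\in\Lambda\cap(\operatorname{supp}\nu)^m$, define
$$\Delta(x)=\sum_{i=2}^m\min\big(1,\ |\log\ell_{x_1}-\log\ell_{x_i}|^2\big).$$

**Proposition 7.** *Let $E$ be $E_k$ or $\widetilde E_k$, and let $a=\|\nu\|_\infty$. Then*
$$\sum_{x\in\Lambda\cap(\operatorname{supp}\nu)^m}(1+c\Delta(x))\prod_i\nu(x_i)^\theta\le e^{-\kappa}+Ca^{\theta/3}.$$

*Proof.* **Step 1: disjoint zonotopes.** For each $x$ such that all the intervals $I_{x_i}$ are bounded, put
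$$Q_x=\Pi(I_{x_1}\times\dots\times I_{x_m})\subset V.$$
These sets are pairwise disjoint. Indeed, let $x\ne x'$, $y\in\prod I_{x_i}$ and $y'\in\prod I_{x_i'}$. Since $x-x'\in V$ and the intervals are ordered,
$$\langle\Pi y-\Pi y',x-x'\rangle=\sum_i(y_i-y_i')(x_i-x_i')>0.$$

**Step 2: their Gaussian measures.** The volume of an $r$-dimensional zonotope $\sum_i[0,v_i]$ is $\sum_{|S|=r}|\det(v_i)_{i\in S}|$; see [Sh]. By (F4),
$$\operatorname{vol}(Q_x)=\frac1{\sqrt N}\sum_{S\text{ basis}}\prod_{i\in S}\ell_{x_i}=\sqrt N\,\rho(x)\prod_i\ell_{x_i}^\theta,$$
where
$$\rho(x)=\frac1N\sum_{S\text{ basis}}e^{b_S},\qquad b_S=\sum_{i\in S}\log\ell_{x_i}-\theta\sum_{i=1}^m\log\ell_{x_i}.$$
Since $|\Pi y|\le|y|$, we have $G(\Pi y)\ge\theta^{r/2}\prod_i\phi(y_i)^\theta$.

Put $\nu_-(j)=\ell_j\inf_{I_j}\phi$. Then $\nu_-\le\nu$, and $\nu_-(j)=0$ when $I_j$ is unbounded. Step 1 and (F5) give
$$1\ge\sum_x\int_{Q_x}G\ge e^\kappa\sum_x\rho(x)\prod_i\nu_-(x_i)^\theta.\tag{8}$$

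**Step 3: the remainder.** By (F1), $\sum_Sb_S=0$. The inequality $e^b-1-b\ge\frac13\min(1,b^2)$ therefore gives
$$\rho(x)\ge1+\frac1{3N}\sum_S\min(1,b_S^2).$$
By (F2), every difference $\log\ell_{x_1}-\log\ell_{x_i}$ has the form $b_S-b_{S'}$. Hence $\rho(x)\ge1+c\Delta(x)$.

**Step 4: replacing $\nu_-$ by $\nu$.** Let $o_j$ be the oscillation of $\phi$ on $I_j$, so that $\sum_jo_j\le2\phi(0)<1$. For $s>0$, the set $I_j\cap\{\phi>s\}$ has length at most $a/s$. Thus
$$\|\nu-\nu_-\|_1=\sum_j\int_{I_j}\big(\phi-\inf_{I_j}\phi\big)\le\frac as\sum_jo_j+\int_{\{\phi\le s\}}\phi\le\frac as+\sqrt s\int\sqrt\phi.$$
Taking $s=a^{2/3}$ gives $\|\nu-\nu_-\|_1\le Ca^{1/3}$.

Now change one factor at a time, using $\nu^\theta-\nu_-^\theta\le(\nu-\nu_-)^\theta$ and (4). This gives
$$\sum_{x\in\Lambda}\Big(\prod_i\nu(x_i)^\theta-\prod_i\nu_-(x_i)^\theta\Big)\le m\|\nu-\nu_-\|_1^\theta\le Ca^{\theta/3}.$$
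Since $\Delta\le m$, the proposition follows from (8) and Step 3. ∎

**Corollary 8.** *For all three energies, $\Phi_r(\nu)\le e^{-\kappa}+Ca^c$. For $k\ge3$ we also have*
$$\Phi_{k+1}^{P_k}(\nu)\le e^{-\kappa(P_{k-1})}\,\Phi_{k+1}^{\widetilde E_k}(\nu)+Ca^c.\tag{9}$$

*Proof.* Proposition 7 gives the first claim for $E_k$, $\widetilde E_k$ and $P_2$. Assume it for $P_{k-1}$, with $c\le1$. By homogeneity,
$$\Phi_k^{P_{k-1}}(g_h)\le e^{-\kappa(P_{k-1})}\|g_h\|_1^k+C\|g_h\|_\infty^c\|g_h\|_1^{k-c}.$$
Sum over $h$ and use (6). We have $\sum_h\|g_h\|_1^k\le1$ by (4), and
$$\sum_h\|g_h\|_\infty^k\le\sum_{h,j}g_h(j)^k=\Big(\sum_j\nu(j)^{(k+1)/2}\Big)^2\le a^{k-1}.$$
By Hölder, the total error is at most $Ca^{c(k-1)/k}$. This proves (9). The first claim for $P_k$ follows, because $\kappa(P_k)=\kappa(P_{k-1})+\kappa(\widetilde E_k)$. ∎

## 5. Properties of maximizers

Let $E$ be any of the three energies, and assume the hypotheses of Proposition 4(b). Let $\mu$ attain $M=M_\Omega(t)>1$. Put
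$$Z=\sum_j\mu(j)^{t/r},\qquad\nu=\mu^{t/r}/Z.$$
By homogeneity and Hölder,
$$M=Z^r\Phi_r(\nu),\qquad1\le Z\le n^{\varepsilon/r}\le C.\tag{10}$$
Let $X=(X_1,\dots,X_m)$ be the random element of $\Lambda$ with law
$$\mathbb P(X=x)=\frac{\prod_i\mu(x_i)^{t/m}}M=\frac{\prod_i\nu(x_i)^\theta}{\Phi_r(\nu)}.$$

**Lemma 9.** *Each $X_i$ has law $\mu$. For every $B\subset\mathbb Z$,*
$$\mathbb P(X_1,\dots,X_m\in B)\le\mu(B)^2.\tag{11}$$

*Proof.* By Lagrange multipliers, $\partial\Phi_t/\partial\mu(j)$ is constant on $\operatorname{supp}\mu$. For such $j$,
$$\mu(j)\frac{\partial\Phi_t}{\partial\mu(j)}=\frac{tM}m\sum_i\mathbb P(X_i=j).$$
So the average of the laws of the $X_i$ is $\mu$. By (F1), these laws coincide.

By maximality and homogeneity, the probability in (11) is $\Phi_t(\mu1_B)/M\le\mu(B)^t$. Finally, $t\ge2$. ∎

**Lemma 10.** *We have $\|\nu\|_\infty\le\|\mu\|_\infty\le Ce^{-c\sqrt{\log n}}$.*

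*Proof.* The first inequality follows from $Z\ge\|\mu\|_\infty^{-\varepsilon/r}$. We prove the second in three steps.

**Step 1: $\mu$ is not close to a point mass** (compare [S, §4.3]). Write $\|\mu\|_\infty=\mu(j_0)=1-\eta$. Since $M>1$, we have $\eta>0$.

If $X_1\ne j_0$, then $T=\{i:X_i\ne j_0\}$ is the support of the nonzero vector $X-j_0\mathbf 1\in V$. For each possible $T$, apply (4) with $f_i=\mu^{t/r}1_{\mathbb Z\setminus\{j_0\}}$ for $i\in T$, and $f_i=1_{\{j_0\}}$ otherwise. For $i\in T$, Hölder gives $\|f_i\|_1\le n^{\varepsilon/r}\eta^{t/r}$. By (F3),
$$\eta=\mathbb P(X_1\ne j_0)\le C\sum_T\eta^{(t/r)\theta|T|}\le C\eta^{1+1/(2k)}.$$
Hence $\eta\ge c$.

**Step 2: small atoms carry a positive proportion of the mass.** Step 1 and Lemma 6 give $\Phi_r(\nu)\le1-c$. Since $M>1$, (10) gives $Z\ge1+c_0$ for some constant $c_0>0$. Choose a constant $c_1>0$ with $e^{c_1K/r}\le1+c_0/2$, and put
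$$F(s)=\mu\{j:\mu(j)>e^sn^{-c_1}\}.$$
Split the sum defining $Z$ at the level $n^{-c_1}$, and apply Hölder to the small atoms:
$$1+c_0\le Z\le1+c_0/2+n^{\varepsilon/r}(1-F(0))^{t/r}.$$
Therefore $F(0)\le1-c_2$ for some constant $c_2>0$.

**Step 3: all atoms are small.** By (5) and (10),
$$\mathbb E\big[(\nu(X_1)/\nu(X_i))^{1/N}\big]\le1/\Phi_r(\nu)\le C.$$
Markov's inequality gives $\mathbb P(\mu(X_i)\le e^{-L}\mu(X_1))\le Ce^{-cL}$ for $L>0$. Together with Lemma 9, this gives
$$F(s+L)\le F(s)^2+Ce^{-cL}\le(1-c_2)F(s)+Ce^{-cL}\qquad(s\ge0).$$
Take $L=\sqrt{\log n}$ and iterate $J=\lfloor c_1L/2\rfloor$ times. We obtain $F(JL)\le Ce^{-c\sqrt{\log n}}$. Each atom of $\mu$ is either counted in $F(JL)$ or has mass at most $e^{JL}n^{-c_1}\le n^{-c_1/2}$. ∎

In particular, every fixed positive power of $\|\nu\|_\infty$ is $O(\xi)$.

## 6. An entropy bound

If the lengths $\ell_j$ are nearly constant, then $\nu$ resembles a discretized Gaussian. The next lemma bounds the entropy of such a measure on $n$ points. It is the source of the lower-order terms in Theorem 1.

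**Lemma 11.** *Let $\nu$ be any probability measure on at most $n$ integers, with $I_j$ and $\ell_j$ as in Section 4. Let $0<\ell_*\le1/\log n$, and put*
$$u_j=\log(\ell_j/\ell_*),\qquad\sigma=\sum_j\nu(j)\min(1,u_j^2).$$
*For every $\beta>0$, and $n$ large in terms of $\beta$,*
$$H(\nu)\le D+\beta\sigma\log n+O_\beta(R^{-2}).$$

*Proof.* Put $s=\sigma\log n$. If $s\ge R$, then
$$H(\nu)\le\log n\le D+\log(2R)\le D+\beta s.$$
So assume $s<R$.

Call $j$ *good* if $|u_j|<1$, and *bad* otherwise. The indices of unbounded intervals are bad. Let $b\le\sigma$ be the total mass of the bad indices. Define $v(y)=\min(1,|u_j|)$ for $y\in I_j$, so that $\int v^2\phi=\sigma$.

We first bound $\ell_*$ from below. For good $j$,
$$\ell_*=\ell_je^{-u_j}\ge\int_{I_j}(1-v).$$
On the bad intervals, $1-v=0$. There are at most $n$ intervals, so Cauchy–Schwarz gives
$$n\ell_*\ge\int_{-R}^R(1-v)\ge2R-\sqrt\sigma\Big(\int_{-R}^R\frac{dy}{\phi(y)}\Big)^{1/2}\ge2R-C\sqrt s.$$
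Here we used $\int_{-R}^R1/\phi\le Ce^{R^2/2}/R=C\log n$. Since $s<R$, it follows that
$$\log(n\ell_*)\ge\lambda:=\log(2R)-C\sqrt s/R.$$

Now consider
$$H(\nu)-\log n=\sum_j\nu(j)\log\frac1{n\nu(j)}.$$
By Jensen's inequality, the bad indices contribute at most $b\log(1/b)\le\sqrt\sigma$.

If $j$ is good, then $\ell_j\le e\ell_*\le1$. For every $y\in I_j$ we therefore have $\nu(j)\ge\ell_j\phi(y)\exp(-e\ell_*(|y|+1))$, and so
$$\log\frac1{n\nu(j)}\le-\lambda+v(y)+\log\frac1{\phi(y)}+e\ell_*(|y|+1).$$
Integrate this against $\phi$ over the good intervals. The last three terms are nonnegative, so their integrals may be extended to $\mathbb R$. Adding the bad contribution gives
$$H(\nu)-\log n\le-(1-b)\lambda+\tfrac12\log(2\pi e)+2\sqrt\sigma+C\ell_*.$$
Since $b\le\sigma<R/\log n$, the terms $b\lambda$, $\sqrt\sigma$ and $\ell_*$ are all $O(R^{-2})$. Hence
$$H(\nu)\le D+C\sqrt s/R+O(R^{-2}).$$
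Finally, $C\sqrt s/R\le\beta s+C^2/(4\beta R^2)$. ∎

## 7. The upper bound

We prove Proposition 4(b), keeping the notation of Section 5. Put $a=\|\nu\|_\infty$.

### The energies $E_k$ and $\widetilde E_k$

Since $\mu=(Z\nu)^{r/t}$ has total mass $1$, Jensen's inequality gives
$$Z^{-r/t}=\sum_j\nu(j)^{1+\varepsilon/t}\ge e^{-\varepsilon H(\nu)/t}.$$
Thus $Z^r\le e^{\varepsilon H(\nu)}$.

Construct $I_j$, $\ell_j$ and $\Delta$ from $\nu$, and set $\bar\Delta=\mathbb E\Delta(X)\le m$. Proposition 7 and Lemma 10 give
$$\Phi_r(\nu)(1+c\bar\Delta)\le e^{-\kappa}+O(\xi).$$
By (10),
$$\log M\le\varepsilon H(\nu)-\kappa-c\bar\Delta+O(\xi).\tag{12}$$

Let $\ell_*$ be a median of $j\mapsto\ell_j$ under $\mu$. Define $u_j$ and $\sigma$ as in Lemma 11.

**The median is small.** We have $\nu\ge\mu/Z\ge c\mu$. So the intervals with $\ell_j\ge\ell_*$ have total Gaussian measure at least $c$. The unbounded ones account for at most $2a=o(1)$. Hence some bounded $I_j$ with $\ell_j\ge\ell_*$ meets a fixed interval $[-C,C]$. For this $j$,
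$$a\ge\nu(j)\ge c\min(1,\ell_j).$$
By Lemma 10, $\ell_*\le Ca\le1/\log n$. Thus Lemma 11 applies.

**The remainder controls $\sigma$.** We use the standard argument behind Cheeger's inequality. Let $w$ be either of the two functions $j\mapsto\min(1,\max(\pm u_j,0))$. For $s>0$, the set $B_s=\{w^2>s\}$ has $\mu(B_s)\le\frac12$. By Lemma 9,
$$\tfrac12\mu(B_s)\le\mu(B_s)-\mu(B_s)^2\le\sum_{i=2}^m\mathbb P(X_1\in B_s,\ X_i\notin B_s).$$
Integrate over $s$ and apply Cauchy–Schwarz. Since $(w(X_1)-w(X_i))^2\le\Delta(X)$, we get
$$\tfrac12\mathbb E[w(X_1)^2]\le\sum_{i=2}^m\mathbb E\big|w(X_1)^2-w(X_i)^2\big|\le2m\sqrt{\bar\Delta\;\mathbb E[w(X_1)^2]}.$$
So $\mathbb E[w(X_1)^2]\le16m^2\bar\Delta$. Adding the two choices of sign gives
$$\sum_j\mu(j)\min(1,u_j^2)\le32m^2\bar\Delta.$$
If $\mu(j)\ge n^{-4}$, then $\nu(j)\le n^{4\varepsilon/r}\mu(j)\le C\mu(j)$. Otherwise $\nu(j)\le n^{-2}$. Therefore $\sigma\le C\bar\Delta+1/n$.

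**Conclusion.** By (12), there is a constant $c_3>0$ such that
$$\log M\le\varepsilon H(\nu)-\kappa-c_3\sigma+O(\xi).$$
Apply Lemma 11 with $\beta=c_3/K$. Since $\varepsilon\beta\sigma\log n\le c_3\sigma$ and $\varepsilon R^{-2}\le K\xi$, we obtain
$$\log M\le\varepsilon D-\kappa+O(\xi).$$

### The energy $P_k$, $k\ge3$

Let $\mu$, $Z$ and $\nu$ be the objects of Section 5 for $P_k$. The energies $P_k$ and $\widetilde E_k$ have the same $r=k+1$, so
$$Z^r\Phi_r^{\widetilde E_k}(\nu)=\Phi_t^{\widetilde E_k}(\mu)\le M_\Omega^{\widetilde E_k}(t).$$
Multiply (9) by $Z^r$, and use (10) and Lemma 10. Since $M_\Omega^{P_k}(t)>1$, we get
$$0<\log M_\Omega^{P_k}(t)\le\log M_\Omega^{\widetilde E_k}(t)-\kappa(P_{k-1})+O(\xi).$$
In particular $M_\Omega^{\widetilde E_k}(t)>1$, so the case already proved applies. It yields
$$\log M_\Omega^{P_k}(t)\le\varepsilon D-\kappa(\widetilde E_k)-\kappa(P_{k-1})+O(\xi)=\varepsilon D-\kappa(P_k)+O(\xi).$$
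This completes the proofs of Proposition 4 and Theorem 1. ∎

## 8. Proof of Theorem 2

In this section $n$ is fixed, $k\to\infty$, and constants depend only on $n$. For a probability vector $p$ on $[n]$, write $\eta=1-\max_jp(j)$. Then
$$\eta\le H(p)\le\eta\log(en/\eta).$$
The inequalities we must check are equalities for point masses, so we assume $\eta>0$.

### The higher energy

Put $f=\sqrt p$ and $\alpha_h=\sum_jf(j)f(j+h)$. By Lemma 3, an exponent $t=k+s$ with $s>0$ is valid exactly when
$$1+2\sum_{h=1}^{n-1}\alpha_h^k\le\Big(\sum_jp(j)^{1-s/t}\Big)^t\quad\text{for all }p.\tag{13}$$
By Jensen, the right side is at least $1+sH(p)$. For fixed $p$ and $s\to0$, it equals $1+(1+o(1))sH(p)$, uniformly in $k$.

The spectrum of the path on $n$ vertices gives $\alpha_1\le\lambda:=\cos\frac\pi{n+1}$. Equality holds only for
$$p_*(j)=\frac2{n+1}\sin^2\frac{\pi(j+1)}{n+1}.$$
For $h\ge2$ the corresponding graph is a union of shorter paths, so $\alpha_h\le\cos\frac\pi n<\lambda$. Testing (13) on $p_*$ gives the lower bound in the theorem.

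For the upper bound, it suffices to prove
$$\limsup_{k\to\infty}\ \sup_p\frac{\sum_{h\ge1}(\alpha_h/\lambda)^k}{H(p)}\le\frac1{H_n}.\tag{14}$$
Separating the largest entry of $f$ and using Cauchy–Schwarz gives $\alpha_h\le2\sqrt\eta$. Hence $\alpha_h^2\le4H(p)$, and the quotient in (14) is at most $4\lambda^{-2}\sum_h(\alpha_h/\lambda)^{k-2}$. By compactness, this tends to zero uniformly outside any open neighbourhood $U$ of $p_*$. On $U$, the quotient is at most $(1+o(1))/\inf_UH$. Shrinking $U$ proves (14).

### The $k$-additive energy

Let $Y_1,\dots,Y_{2k}$ be independent with law $p$, and put
$$W(p)=\mathbb P(Y_1+\dots+Y_k=Y_{k+1}+\dots+Y_{2k}).$$
By Plancherel,
$$W(p)=\int_{-1/2}^{1/2}\Big(1-4\sum_{i<j}p(i)p(j)\sin^2(\pi(i-j)y)\Big)^k\,dy.$$
The product of the two largest atoms is at least $\eta/n^2$. Keeping only that term gives
$$W(p)\le\int_0^1e^{-ck\eta\sin^2(\pi y)}\,dy\le(1+c'k\eta)^{-1/2}.\tag{15}$$
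If $\min_jp(j)\ge1/(2n)$, Laplace's method gives, uniformly in $p$,
$$W(p)=(4\pi k\operatorname{Var}p)^{-1/2}(1+O(1/k)).\tag{16}$$

Let $s_0=\frac12\log_n(\pi k(n^2-1)/3)$. The uniform measure has variance $(n^2-1)/12$. So (16) gives the lower bound
$$t(E_k,n)\ge\log_nE_k([n])=2k-s_0+O(1/k).$$

For the upper bound, let $B$ be a large constant, and put
$$s=s_0-B/\log k,\qquad t=2k-s,\qquad q=2k/t.$$
Take $k$ large enough that $s\ge s_0-1$ and $q\le5/4$. By Lemma 3, we must prove
$$W(p)\le\Big(\sum_jp(j)^q\Big)^t.\tag{17}$$
By Jensen, the right side is at least $e^{-sH(p)}$. Thus (17) holds whenever $-\log W(p)\ge sH(p)$. Fix $\eta_0>0$ such that $\eta\le\eta_0$ implies $H(p)\le\frac14\log n$.

*Case 1: $\eta\le k^{-2}$.* In a solution, either all the $Y_i$ equal the most likely value or at least two differ from it. Hence
$$W(p)\le(1-\eta)^{2k}+2k^2\eta^2\le(1-\eta)^{2k}+2\sqrt k\,\eta^{5/4}.$$
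By convexity, the right side of (17) is at least
$$\big((1-\eta)^q+(\eta/n)^q\big)^t\ge(1-\eta)^{2k}+ck\eta^{5/4}.$$

*Case 2: $k^{-2}<\eta\le k^{-1/2}$.* By (15), $-\log W(p)\ge c\min(1,k\eta)\ge c\eta\sqrt k$. On the other hand, $sH(p)\le C\eta\log^2k$.

*Case 3: $k^{-1/2}<\eta\le\eta_0$.* By (15), $-\log W(p)\ge\frac14\log k-C$. On the other hand, $sH(p)\le\frac18\log k+C$.

*Case 4: $\eta>\eta_0$.* Put $\delta=\log n-H(p)$. By (15), $-\log W(p)\ge\frac12\log k-C$, while $sH(p)\le\frac12\log k+C-s\delta$. So (17) holds unless $\delta=O(1/\log k)$.

In that remaining range, Pinsker's inequality puts $p$ within $O(\sqrt\delta)$ of the uniform measure. Then (16) gives
$$-\log W(p)\ge s_0\log n-C\sqrt\delta-\frac Ck\ge s_0\log n-s\delta-\frac{C'}{\log k},$$
with $C'$ independent of $B$. This is at least $sH(p)$ once $B\log n\ge C'$.

Thus (17) holds in every case for large $k$. ∎

## References

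[B] F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998).

[BCK] A. Beker, T. Crmarić, V. Kovač, *Sharp estimates for Gowers norms on discrete cubes*, arXiv:2409.12579.

[BFH] K. J. Böröczky, F. Fodor, D. Hug, *Strengthened volume inequalities for $L_p$ zonoids of even isotropic measures*, arXiv:1608.07084.

[BIMP] D. Beltran, P. Ivanisvili, J. Madrid, L. Patil, *Optimal Young's convolutions inequality and its reverse form on the hypercube*, arXiv:2507.06115.

[CC] M. Charalambides, M. Christ, *Near-extremizers of Young's inequality for discrete groups*, arXiv:1112.3716.

[CKS] T. Crmarić, V. Kovač, S. Shiraki, *Inequalities in Fourier analysis on binary cubes*, Discrete Analysis (2026).

[DGIM] J. de Dios Pont, R. Greenfeld, P. Ivanisvili, J. Madrid, *Additive energies on discrete cubes*, Discrete Analysis 2023:13.

[ET] T. Eisner, T. Tao, *Large values of the Gowers–Host–Kra seminorms*, arXiv:1012.3509.

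[GRST] N. Gozlan, C. Roberto, P.-M. Samson, P. Tetali, *Transport proofs of some discrete variants of the Prékopa–Leindler inequality*, arXiv:1905.04038.

[K] V. Kovač, *On binomial sums, additive energies, and lazy random walks*, J. Math. Anal. Appl. (2023).

[KT] D. Kane, T. Tao, *A bound on partitioning clusters*, arXiv:1702.00912.

[L] X. Long, *Lattice balls with large additive energy in discrete cubes*, arXiv:2608.16444.

[S] X. Shao, *Additive energies of subsets of discrete cubes*, arXiv:2407.06944.

[Sh] G. C. Shephard, *Combinatorial properties of associated zonotopes*, Canad. J. Math. 26 (1974).

[SS] X. Shao, Y.-C. Sun, *Higher additive energies on discrete cubes*, arXiv:2610.07490.
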